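\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\fF}{\mathfrak{F}}
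\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\sdss}{\mathrm{sd,ss}}
\newcommand{\sdst}{\mathrm{sd,st}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\inv}[1]{[#1]_{\mathrm{inv}}}
\newcommand{\virt}[1]{[#1]_{\mathrm{virt}}}
\newcommand{\heart}{\mathbin{\heartsuit}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\title{Homological invariants in self-dual categories:\\ integrality away from $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bu conjectured the existence of rational homology classes counting semistable self-dual objects in a self-dual category. He constructed them for self-dual quivers, and identified them with fundamental classes for tame dimension vectors.

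We show that these invariants and their wall-crossing operators are defined over $\Z[1/2]$, even when there are strictly semistable objects. This holds, torsion included, for quasi-smooth self-dual abelian categories with a framing and with projective good moduli spaces. The ring $\Z[1/2]$ is optimal, whereas every prime occurs in the denominators of Joyce's Type~A invariants. With rational coefficients, the result gives Bu's conjecture for these categories and removes the tameness hypothesis for quivers. For quivers and for bundles on curves, we also show that each invariant, multiplied by a power of~$2$, is represented with all its Chern numbers by a closed stably almost complex manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

Gross--Joyce--Tanaka \cite{GJT} and Joyce \cite{Joyce} count semistable objects of an abelian category by classes in the rational homology of its moduli stack. These classes extend virtual fundamental classes to the case with strictly semistable objects, and they obey a universal wall-crossing formula in a Lie algebra.

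Bu \cite[Conjecture~6.4]{Bu} proposed a counterpart for the structure groups $\mathrm O(n)$ and $\mathrm{Sp}(2n)$. Here the category has a duality, $\M^\sd$ is the stack of its self-dual objects, and the conjecture asks for classes
\begin{equation}\label{eq-intro}
\inv{\M^\sdss_\theta(\tau)}\in H_*(\M^\sd_\theta;\Q)
\end{equation}
with two properties. They should be virtual fundamental classes when all semistable self-dual objects are stable, and they should obey a wall-crossing formula in a twisted module over Joyce's Lie algebra. The main theorem of that paper, \cite[Theorem~7.9]{Bu}, treats self-dual quivers without oriented cycles. It proves the second property in general, and the first for \emph{tame} classes~$\theta$.

\medskip

This paper is about the coefficients in \eqref{eq-intro}. Joyce's classes have arbitrary primes in their denominators, and so do the coefficients of the wall-crossing formula through which Bu defines his invariants. We prove that all odd primes cancel. Our results are the following.
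\begin{itemize}
\item For a quasi-smooth self-dual abelian category with a framing and projective good moduli spaces, there are invariants in
\[
H_*\bigl(\M^\sdss_\theta(\tau);\Z[1/2]\bigr)
\]
for all $\theta$ and $\tau$. They restrict to the virtual class on the stable locus, and they are related by wall-crossing operators defined over $\Z[1/2]$. Their images in rational homology have both conjectured properties. This is Theorem~\ref{thm-main}.
\item If the moduli stacks are smooth, the invariants lift to complex bordism with $2$ inverted. In particular, they satisfy at odd primes all the Riemann--Roch congruences satisfied by a compact complex manifold. This is Theorem~\ref{thm-cob}.
\item For self-dual quivers without oriented cycles, Bu's own classes have these properties, and the tameness hypothesis is unnecessary. This is Theorem~\ref{thm-quiver}. Every power of $2$ occurs as a denominator, so $\Z[1/2]$ cannot be made smaller.
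\end{itemize}
We do not determine the exact power of $2$ for a given class $\theta$. Nor do we treat categories without a framing; framings are also a hypothesis of Joyce's theorem, on which the conjecture is based.

\medskip

The proof runs as follows. We equip objects with complete flags whose steps carry labels and weights. For generic weights there are no strictly semistable objects, and all stabilizers are $2$-groups. Since each label is used only once, wall-crossing takes place in an algebra where $\exp(x)=1+x$ for homogeneous $x$, and no factorials arise. To return from generic weights to equal weights, the Type~A theory takes a logarithm. The self-dual theory only needs a square root, and the Taylor coefficients of $(1+x)^{1/2}$ lie in $\Z[1/2]$. The resulting class is anti-invariant under permutations of the labels. It therefore descends from the flag bundle without division by the order of the Weyl group.

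\medskip

Several ingredients come from earlier work. The reduction to simple wall-crossings by flags and master spaces is due to Thaddeus \cite{Thaddeus}, Mochizuki \cite{Mochizuki} and Joyce \cite{Joyce}. The abelianization in \cite{GJT,Bu} uses Martin's formula \cite{Martin}, which does divide by the order of the Weyl group. For vector bundles on a curve, Bu--Kiem \cite{BK} compare Joyce's classes with classes of parabolic moduli spaces over~$\Q$. The factorizations we use are of the kind introduced by Kontsevich--Soibelman \cite{KS}, and the square root appears rationally in \cite[\S6.2]{Bu}. Bu \cite{BuV} has since extended the vertex operations to general stacks. Karpov--Moreira \cite{KM} prove $K$-theoretic wall-crossing for abelian categories without framings, and announce an extension to non-linear stacks. We know of no earlier integrality theorem for the classes \eqref{eq-intro}.

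\medskip

In \S\ref{sec-bg} we collect facts about homology with $2$ inverted. The main results are stated in \S\ref{sec-inv} and applied to quivers in \S\ref{sec-quiver}. Their proofs occupy \S\ref{sec-proof} and \S\ref{sec-proof-cob}.

\subsection*{Conventions}
\begin{itemize}
\item We write $R=\Z[1/2]$. The homology $H_*(X)$ of a stack is that of its topological realization, with coefficients in $R$ unless others are shown.
\item Stacks are over $\bbC$. Quotient presentations, stabilizers and moduli spaces of a derived stack refer to its classical truncation. A Deligne--Mumford stack is \emph{projective} if it is proper with projective coarse space.
\end{itemize}

\section{Background material}\label{sec-bg}

\subsection{Virtual classes with $2$ inverted}

All our stacks are disjoint unions of quotients $[P/G]$, with $P$ quasi-projective and with a linearized action of a reductive group $G$. Their Chow groups and Borel--Moore homology are the equivariant ones of \cite{EG}. We call such a stack \emph{dyadic} if all its stabilizers are finite $2$-groups.

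\begin{lemma}\label{lem-dyadic}
Let $Y$ be dyadic. If $Y$ is separated, with coarse space $\bar Y$, then $H_*(Y)\simeq H_*(\bar Y)$ and $H^\BM_*(Y)\simeq H^\BM_*(\bar Y)$. In particular, $H^\BM_*(Y)\simeq H_*(Y)$ if $Y$ is proper. In all cases, $H^\BM_k(Y)=0$ for $k<0$.
\end{lemma}

\begin{proof}
Let $Y$ be separated. Choose a vector bundle $V\to Y$ of rank $r$ which is a scheme outside a closed subset of large codimension. By definition, $H^\BM_k(Y)=H^\BM_{k+2r}(\bar V)$. The fibres of the realization of $Y$ over $\bar Y$ are spaces $\B\Gamma$, and the fibres of $\bar V\to\bar Y$ are $\bbC^r/\Gamma$, with $|\Gamma|$ a unit in $R$. So the first map is a homology equivalence, and the Thom class of $V$ gives a Thom isomorphism for the second. The last claim follows by stratifying $Y$ into separated substacks.
\end{proof}

A quasi-smooth Deligne--Mumford stack has a virtual class in its integral Chow group \cite{BF,Kresch}. If it is proper and dyadic, we obtain $\virt Y\in H_*(Y)$, which maps to the usual rational class.

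We use the functoriality of virtual pull-backs \cite{KKP}, \cite[Corollary~4.9]{Manolache}: if $f\colon X\to Y$ has a relative perfect obstruction theory forming a compatible triple with those of $X$ and $Y$, then $f^!\virt Y=\virt X$. The paper \cite{Manolache} adopts rational coefficients. The proof, however, uses only deformation to the normal cone, Gysin maps of divisors and homotopy invariance for vector bundle stacks. These are available in Kresch's integral Chow groups \cite{Kresch}, so the statement holds integrally.

\subsection{Translations and Euler series}

Let $\odot$ be an action of $\B\Gm$ on $X$. For $a\in H_*(X)$ put
\[
e^{zD}a=\sum_{k\ge0}z^k\,\odot_*([\PP^k]\boxtimes a).
\]
This involves no division, and over $\Q$ it is the exponential of Joyce's translation operator. We use the same notation for actions of $\B\Gm^p$, with $z=(z_1,\dots,z_p)$.

For a $K$-theory class $N$ of rank $r$ and non-zero weight $w$, regarded as a linear form in $z$, put
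\[
e_z(N)=\sum_{i\ge0}w(z)^{r-i}c_i(N),
\]
and extend multiplicatively to sums of such classes. Our weights will be of the form $\pm z_i$, $\pm2z_i$ or $\pm z_i\pm z_j$, so this is defined over $R[z_i^{\pm1},(z_i\pm z_j)^{-1}]$. Only finitely many terms act on a given homology class. We have
\begin{equation}\label{eq-translate}
(e^{yD}a)\cap e_z(N)=e^{yD}\bigl(a\cap e_{z+y}(N)\bigr),
\end{equation}
expanded in non-negative powers of $y$. Over $\Q$ this is \cite[Lemma~A.2]{Bu}. It expresses the universal formula for the Chern classes of a twist by a line bundle. That formula is an identity in a torsion-free ring, so \eqref{eq-translate} holds over $R$.

\subsection{Descent from flag bundles}\label{sec-flags}

Let $V_c$ be finitely many vector bundles on $X$, indexed by \emph{colours} $c$. Let $T$ be a totally ordered set with $\operatorname{rank}V_c$ elements of colour $c$. Let $\pi\colon X_T\to X$ parametrize decompositions of each $V_c$ into lines $L_j$, indexed by the elements $j\in T$ of colour $c$. Write $x_j=c_1(L_j)$, and let $\fS_T$ be the group of colour-preserving permutations of $T$. Put
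\[
\Delta_T=\prod_{j<k\text{ of equal colour}}(x_j-x_k),\qquad
\partial_Tf=\sum_{w\in\fS_T}w(f/\Delta_T)\quad\text{for } f\in R[x].
\]
Then $\partial_Tf$ is a symmetric polynomial, and so defines a class on $X$. Let $x^\rho$ be the leading monomial of $\Delta_T$, so that $\partial_Tx^\rho=1$.

Any total order $\succ$ on $T$ turns a decomposition into complete flags, by adding the lines in decreasing order. This makes $X_T$ an affine bundle over the complete flag bundle of $X$, and we identify their homology. The relative tangent bundle of the flag bundle has Euler class $\Delta^\succ_T=\prod_{j\succ k}(x_k-x_j)=\pm\Delta_T$. Let $\pi^!$ be its Gysin pull-back, multiplied by the sign $\Delta_T^\succ/\Delta_T$. Then
\begin{equation}\label{eq-gysin}
\pi_*(\pi^!a\cap f)=a\cap\partial_Tf .
\end{equation}
By the Leray--Hirsch theorem, a class $b\in H_*(X_T)$ is determined by the map $f\mapsto\pi_*(b\cap f)$. So $\pi^!$ does not depend on $\succ$.

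\begin{lemma}\label{lem-descent}
The map $\pi^!$ identifies $H_*(X)$ with the set of $b\in H_*(X_T)$ such that $w_*b=\sgn(w)\,b$ for all $w\in\fS_T$. Its inverse is $b\mapsto\pi_*(b\cap x^\rho)$.
\end{lemma}

\begin{proof}
By \eqref{eq-gysin}, $\pi^!a$ is anti-invariant and the stated map is a left inverse. Let $b$ be anti-invariant and put $\beta(f)=\pi_*(b\cap f)$. Then $\beta$ is linear over symmetric polynomials and kills every $f-\sgn(w)\,wf$. Since $2$ is invertible, it also kills the monomials fixed by a transposition. These elements span the kernel of $\partial_T$. That kernel contains $f-(\partial_Tf)x^\rho$, so $\beta(f)=\beta(x^\rho)\cap\partial_Tf$. Hence $b=\pi^!\beta(x^\rho)$.
\end{proof}

\section{Enumerative invariants}\label{sec-inv}

\subsection{Framed self-dual categories}

We use the terminology of \cite[\S3]{Bu}. A self-dual object is an object $E$ with a symmetric isomorphism $E\simeq E^\vee$, and $F\subset E$ is \emph{isotropic} if the composite $F\to E\to F^\vee$ is zero.

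\begin{assumption}\label{asn}
Let $\A$ be a self-dual $\bbC$-linear abelian category, with a self-dual $\bbC$-linear derived moduli stack $\M$, and let $\M^\sd=\M^{\Z_2}$. We assume the following.
\begin{enumerate}
\item The tangent complex $\TT_\M$ is the restriction to the diagonal of $\mathcal Ext[1]$, where $\mathcal Ext$ is a biadditive perfect complex on $\M\times\M$ of weight $(-1,1)$, compatible with duality. Maps from $\B\Gm$ and $[\mathbb A^1/\Gm]$ to $\M$ classify graded and filtered objects of $\A$, also in families.
\item There is a \emph{framing}: a finite family $(\Phi_i)_{i\in I}$ of exact functors from $\A$ to finite-dimensional vector spaces, given by morphisms of linear stacks, such that $\Phi_0=\bigoplus_{i\in I}\Phi_i$ is faithful. The set $I$ has an involution with $\dim\Phi_i(F^\vee)=\dim\Phi_{i^\vee}(F)$.
\item Let $\M_\alpha$ and $\M^\sd_\theta$ be the loci where the dimension vector $(\dim\Phi_i)_{i\in I}$ is $\alpha$ or $\theta$. These are quasi-smooth Artin stacks of finite type, with affine diagonal and with projective good moduli spaces.
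\end{enumerate}
Write $|\alpha|=\sum_i\alpha_i$. A \emph{self-dual stability function} is a vector $\tau\in\Q^I$ with $\tau_{i^\vee}=-\tau_i$. Its slope is $\tau(\alpha)=\sum_i\tau_i\alpha_i/|\alpha|$. A self-dual object is \emph{semistable} if all its non-zero isotropic subobjects have slope $\le0$, and \emph{stable} if they all have slope $<0$.
\end{assumption}

By faithfulness, the frame bundle of the $\Phi_i$ over $\M_\alpha$ or $\M^\sd_\theta$ is an algebraic space. It is cohomologically affine, hence affine, over the good moduli space \cite{Alper}. So we may apply geometric invariant theory relative to the good moduli space, including the Hilbert--Mumford criterion \cite{GHH}.

\begin{example}\label{eg}
The assumption holds in the following cases.
\begin{enumerate}
\item Representations of a self-dual quiver without oriented cycles, with $\Phi_i$ the vector space at the vertex $i$. One may also impose a self-dual set of relations, taking their derived zero locus.
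\item Semistable bundles of degree $0$ on a smooth projective curve, framed by the fibre at a point. The self-dual objects are semistable orthogonal or symplectic bundles.
\item If it holds for $\A$, then it holds for the subcategory $\A_\tau$ of $\tau$-semistable objects of slope $0$. The stack of self-dual objects of $\A_\tau$ is $\M^\sdss(\tau)$, by \cite[Theorem~3.21]{Bu}.
\end{enumerate}
\end{example}

\subsection{The Lie algebra and its twisted module}

Let $\oplus$ denote either the direct sum $\M\times\M\to\M$, or the map $\M\times\M^\sd\to\M^\sd$ given by $(F,E)\mapsto F\oplus F^\vee\oplus E$. Let $N$ be the part of non-zero weight, for scaling the first factor, of the pulled back tangent complex. Put
\begin{equation}\label{eq-Y}
Y(a,z)\,b=\oplus_*(e^{zD}\otimes\mathrm{id})\bigl((a\boxtimes b)\cap e_z(N)^{-1}\bigr).
\end{equation}
These are the vertex algebra and twisted module operations of \cite[\S5]{Bu}, in the form given in \cite{BuV}. Their residues at $z=0$ define a Lie bracket on $\fg$ and a twisted action $\heart$ of $\fg$ on $W_\Q$, where
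\[
\fg=\prod_{\alpha\ne0}H_{\mathrm{even}}(\M^\pl_\alpha;\Q),\qquad
W_\Q=\prod_\theta H_*(\M^\sd_\theta;\Q).
\]
Here $\M^\pl_\alpha$ is the $\Gm$-rigidification, whose rational homology is that of $\M_\alpha$ modulo translations. Write $W=\prod_\theta H_*(\M^\sd_\theta)$ for the version over $R$.

Let $P_\alpha(\tau)$ be the moduli space of $\tau$-semistable objects $F$ of class $\alpha$ with a line in $\Phi_0(F)$ which lies in $\Phi_0(F')$ for no proper subobject $F'$ of the same slope. Let $\Pi\colon P_\alpha(\tau)\to\M^\pl_\alpha$ be the projection. \emph{Joyce's invariants} $\gamma_\alpha(\tau)\in\fg$ are determined by the recursion \cite[Theorem~5.7]{Joyce}
\begin{equation}\label{eq-joyce}
\Pi_*\bigl(\virt{P_\alpha(\tau)}\cap c_{\mathrm{top}}(\TT_\Pi)\bigr)
=\sum_{\substack{\alpha=\alpha_1+\dots+\alpha_p\\ \tau(\alpha_k)=\tau(\alpha)}}
\frac{(-1)^{p-1}|\alpha_1|}{p!}\,
[\cdots[\gamma_{\alpha_1}(\tau),\gamma_{\alpha_2}(\tau)],\dots,\gamma_{\alpha_p}(\tau)].
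\end{equation}
Let $\gamma^t(\tau)$ be the sum of those of slope $t$. In the pro-unipotent group $\exp\fg$, put
\begin{equation}\label{eq-h}
h(\tau)=\prod_{t>0}\exp\gamma^t(\tau)\cdot\exp\tfrac12\gamma^0(\tau),
\end{equation}
where $t$ decreases from left to right.

\subsection{The main results}

The stable locus $\M^\sdst_\theta(\tau)$ is dyadic by \cite[Theorem~3.24]{Bu}. It is separated, and its coarse space is open in the good moduli space of $\M^\sdss_\theta(\tau)$. Pushing forward to the good moduli space and then restricting gives a map
\[
r\colon H_*(\M^\sdss_\theta(\tau))\longrightarrow H^\BM_*(\M^\sdst_\theta(\tau)).
\]

\begin{theorem}\label{thm-main}
Under Assumption~\ref{asn}, there are classes
\[
\inv{\M^\sdss_\theta(\tau)}\in H_*\bigl(\M^\sdss_\theta(\tau);\Z[1/2]\bigr),
\]
of degree twice the virtual dimension, and automorphisms $K(\tau',\tau)$ of $W$, for all $\theta$ and all self-dual stability functions $\tau,\tau'$, with the following properties. Write $m(\tau)\in W$ for the sum over $\theta$ of the images of these classes.
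\begin{enumerate}
\item We have $r\inv{\M^\sdss_\theta(\tau)}=\virt{\M^\sdst_\theta(\tau)}$. In particular, the invariant is the virtual class whenever all semistable self-dual objects of class $\theta$ are stable.
\item We have $K(\tau'',\tau')K(\tau',\tau)=K(\tau'',\tau)$ and $m(\tau')=K(\tau',\tau)\,m(\tau)$.
\item The element $\kappa=\log(h(\tau')^{-1}h(\tau))$ satisfies $\kappa^\vee=-\kappa$, and $K(\tau',\tau)$ induces the operator $\exp(\frac12\kappa\heart{-})$ on $W_\Q$.
\end{enumerate}
\end{theorem}

We prove this in \S\ref{sec-proof}. The construction does not change when the framing is enlarged, by Remark~\ref{rmk-framing}.

\begin{remark}\label{rmk-wcf}
Over $\Q$, parts (ii) and (iii) give the wall-crossing formula of \cite[Conjecture~6.4]{Bu}. Indeed, $\fg^+=\{x\mid x^\vee=-x\}$ acts on $W_\Q$ by $\frac12x\heart{-}$. Let $\diamond$ be the action on the completed induced module $U(\fg)\otimes_{U(\fg^+)}W_\Q$. Then (ii) and (iii) give
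\begin{equation}\label{eq-ks}
h(\tau')\diamond m(\tau')=h(\tau)\diamond m(\tau).
\end{equation}
The space $W_\Q$ embeds in the induced module by the Poincar\'e--Birkhoff--Witt theorem, so \eqref{eq-ks} determines $m(\tau')$ from $m(\tau)$. The proof will also show that $\prod_t\exp\gamma^t(\tau)$ is independent of $\tau$, which is Joyce's wall-crossing formula. Given this, the formal computation of \cite[Theorem~6.13]{Bu} shows that Bu's expression with the coefficients $\tilde U^\sd$ solves \eqref{eq-ks}. That expression therefore equals $m(\tau')$.
\end{remark}

\begin{theorem}\label{thm-cob}
Suppose in addition that $\M$ is smooth. For every $\theta$ and $\tau$, there are an integer $k\ge0$, a closed stably almost complex manifold $X$, and a continuous map $f$ from $X$ to the realization of $\M^\sdss_\theta(\tau)$, such that
\[
f_*\bigl([X]\cap P(TX)\bigr)=2^k\,\inv{\M^\sdss_\theta(\tau)}\cap P(\TT_{\M^\sd})
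\]
in rational homology, for every polynomial $P$ in Chern classes. Consequently, for every topological $K$-theory class $V$,
\[
\bigl\langle\inv{\M^\sdss_\theta(\tau)},\ \ch(V)\td(\TT_{\M^\sd})\bigr\rangle\in\Z[1/2].
\]
\end{theorem}

We prove this in \S\ref{sec-proof-cob}.

\section{Self-dual quivers}\label{sec-quiver}

Let $Q$ be a self-dual quiver without oriented cycles. The stack $\M^\sd_\theta$ has the homotopy type of a product of classifying spaces of unitary, orthogonal and symplectic groups. So $H_*(\M^\sd_\theta;\Z[1/2])$ is torsion-free and is a lattice in rational homology.

\begin{theorem}\label{thm-quiver}
The classes $\inv{\M^\sdss_\theta(\tau)}\in H_*(\M^\sd_\theta;\Q)$ of \textup{\cite[Theorem~7.9]{Bu}} satisfy the following, for every $\theta$ and every self-dual stability condition $\tau$.
\begin{enumerate}
\item They lie in $H_*(\M^\sd_\theta;\Z[1/2])$, and the wall-crossing operators $\exp(\frac12\kappa\heart{-})$ preserve the product of these lattices.
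\item They equal the fundamental class whenever all semistable self-dual representations of class $\theta$ are stable. They are non-zero whenever a stable one exists.
\item They are the images of classes on $\M^\sdss_\theta(\tau)$ which satisfy the conclusions of Theorem~\ref{thm-cob}.
\end{enumerate}
\end{theorem}

\begin{proof}
We first reduce to stability functions. Fix $\theta$, and consider the finitely many $\alpha\ne0$ with $\alpha+\alpha^\vee\le\theta$. The stable and semistable loci depend only on the signs of these $\tau(\alpha)$. The same is true of $h(\tau)$ in these degrees. Indeed, $\prod_t\exp\gamma^t(\tau)$ is independent of $\tau$ by \cite{GJT}, and it factors uniquely into parts of positive, zero and negative slope. By \eqref{eq-ks}, Bu's invariant of class $\theta$ also depends only on the signs.

Some rational linear function $\ell$ has the same signs. Otherwise, Motzkin's transposition theorem equates a sum of classes of slope $\ge0$ with a sum of classes of slope $\le0$, where some term has non-zero slope. This contradicts the seesaw property of $\tau$. The function $\ell(\alpha)-\ell(\alpha^\vee)$ is then a self-dual stability function with the required signs.

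For an increasing stability function, $\M^\sdss_\theta$ is empty, or has negative dimension, or is a single stable point \cite[Lemma~B.3]{Bu}. The classes of Theorem~\ref{thm-main} are then zero in the first two cases and the fundamental class in the third. These are Bu's initial values \cite[Theorem~B.4]{Bu}. Both families satisfy \eqref{eq-ks}, so they agree for all $\tau$.

Everything except non-vanishing now follows from Theorems~\ref{thm-main} and~\ref{thm-cob}. Suppose a stable representation exists. By Theorem~\ref{thm-main}(i), the invariant pushes forward to a positive multiple of the fundamental class of the irreducible projective GIT quotient. The ample class of that quotient pulls back to a class defined on all of $\M^\sd_\theta$, and its top power pairs positively with the invariant.
\end{proof}

\begin{example}
The ring $\Z[1/2]$ is optimal. Take two vertices exchanged by the involution, joined by $s\ge1$ parallel symmetric arrows, and let $\theta=(1,1)$. Then $\M^\sd_\theta=[\bbC^s/\Gm]$, with all weights equal to $2$. For one sign of $\tau$, the semistable locus is the weighted projective stack $\PP(2,\dots,2)$. Its class is $2^{-s}$ times a generator of $H_{2s-2}(\B\Gm;\Z)$.
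\end{example}

\begin{example}
There is no such result in Type~A. Take the equioriented quiver $A_p$, the class $\alpha=(1,\dots,1)$ and $\tau=0$. The classes $e_i$ of the simple representations satisfy $[e_i,e_j]=0$ for $|i-j|>1$, and $[\cdots[e_1,e_2],\dots,e_p]$ is the class of a point up to sign. By wall-crossing, $\gamma_\alpha(0)$ is the component of degree $\alpha$ in $\log(\exp e_p\cdots\exp e_1)$. Replacing $e_i$ by the matrix unit $E_{i,i+1}$ shows that it is $\pm1/p$ times the class of a point.
\end{example}

\appendix

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

\subsection{A simple wall-crossing over $R$}

\begin{situation}\label{sit}
Let $Z=[P/G]$ be quasi-smooth, where $P$ has a projective good quotient, and let $L$ be a line bundle on $Z$. Suppose that every stabilizer has the form $\mu_2^b$ or $\Gm\times\mu_2^b$, and that $L$ has weight $1$ on the factor $\Gm$.

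Let $Z_0$ be the stack of maps $\B\Gm\to Z$ along which $L$ has weight $1$. By Luna's slice theorem it is a closed substack of $Z$, given locally by the $\Gm$-fixed locus in a slice. We have $Z_0\simeq Z_0^\pl\times\B\Gm$, where $Z_0^\pl$ is the restriction to $Z_0$ of the $\Gm$-torsor $L^\times$. Suppose that the moving part $N$ of $\TT_Z|_{Z_0}$ has weights in $\{\pm1,\pm2\}$.

Let $Z_+\subset Z$ consist of the points $p$ for which there is no cocharacter $\lambda$ such that $\lim_{t\to0}\lambda(t)p$ exists and $L$ has positive $\lambda$-weight at the limit. Define $Z_-$ in the same way with negative weights.
\end{situation}

\begin{lemma}\label{lem-simple}
The stacks $Z_+$, $Z_-$ and $Z_0^\pl$ are projective and dyadic, and in $H_*(Z)$ we have
\[
\virt{Z_-}-\virt{Z_+}=\res_{z=0}\,e^{zD}\bigl(\virt{Z_0^\pl}\cap e_z(N)^{-1}\bigr).
\]
\end{lemma}

\begin{proof}
We follow the argument of Chang--Kiem--Li \cite[\S\S3--4]{CKL}, checking that only $2$ is inverted.

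Compactify $L$ to a $\PP^1$-bundle, polarized by the sum of its zero and infinity sections. The bundle $L$ has non-zero weight on each non-trivial cocharacter of a stabilizer. So the Hilbert--Mumford criterion shows that the stable and semistable loci both equal
\[
X=Z_-\sqcup L^\times\sqcup Z_+,
\]
with $Z_-$ in the zero section and $Z_+$ at infinity. Thus $X$ is projective and dyadic.

Let $\Gm$ scale $L$, with equivariant parameter $\zeta$. The fixed locus $i\colon F\hookrightarrow X$ is $Z_-\sqcup Z_+\sqcup Z_0^\pl$. On $[L^\times/\Gm]=Z$ we have $\zeta=-c_1(L)$. The virtual normal bundle $N_F$ therefore has Euler classes
\[
\zeta+c_1(L),\qquad-\zeta-c_1(L),\qquad e_{-\zeta}(N)
\]
on the three parts.

The stack $[(X\setminus F)/\Gm]=Z\setminus Z_0$ is dyadic. By Lemma~\ref{lem-dyadic} and the localization sequence, for large $p$ we have $\zeta^p\virt X=i_*\xi$ in equivariant Borel--Moore homology, with $\xi\in H_*(F)[\zeta]$.

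Resolve each weight component of $N_F$ by vector bundles, so that $N_F=[N_0\to N_1]$ with weights in $\{\pm1,\pm2\}$. The normal cone of $F$ embeds in $N_0$. Specialization followed by the Thom isomorphism defines a Gysin map $i^!$, compatible with the cycle map \cite[\S19.2]{Fulton}. It satisfies
\[
i^!i_*\xi=\xi\cap e(N_0),\qquad i^!\virt X=\virt F\cap e(N_1).
\]
The second equality is functoriality for the compatible triple $\mathbb L_X|_F\to\mathbb L_F\oplus N_1^\vee[1]\to N_0^\vee[1]$ of obstruction theories. The weights are units in $R$, so $e(N_0)$ acts invertibly on $H_*(F)[\zeta^{\pm1}]$. Hence $\xi=\zeta^p\virt F\cap e(N_F)^{-1}$.

The stacks $X\times^{\Gm}(\mathbb A^{s+1}\setminus0)$ are proper and dyadic, and map to $Z\times\PP^s$. Pushing forward for all $s$ gives a $\zeta$-linear map $H^\BM_*([X/\Gm])\to H_*(Z)[[\zeta]]$. It sends $\virt X$ to
\[
\frac{\virt{Z_-}}{\zeta+c_1(L)}-\frac{\virt{Z_+}}{\zeta+c_1(L)}
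+e^{-\zeta D}\bigl(\virt{Z_0^\pl}\cap e_{-\zeta}(N)^{-1}\bigr).
\]
The translation appears because $Z_0^\pl\times\PP^s$ maps to $Z$ through the $\B\Gm$-action, with $c_1(L)=-\zeta$. The coefficient of $\zeta^{-1}$ must vanish, which is the claim.
\end{proof}

\subsection{Labelled objects}

Take $I\sqcup\{0\}$ as the set of colours. Fix $n$, and let $J$ be a totally ordered set of \emph{labels}, with $n$ labels of each colour. Put $\fS=\fS_J$. For $T\subset J$, let $\M^\sd_T$ be the stack of self-dual objects $E$ with decompositions of the $\Phi_c(E)$ into lines indexed by $T$, as in \S\ref{sec-flags}.

A \emph{signed set} is a vector $S\in\{0,1,-1\}^J$. Write $S_\pm$ for the sets where it equals $\pm1$, and $|S|$ for the size of its support. We write $S+S'$ only when the supports are disjoint. Let $\M_S$ be the stack of objects $F$ with decompositions of the $\Phi_c(F)$ indexed by $S_+$, and of the $\Phi_c(F^\vee)$ indexed by $S_-$. Put $\Delta_S=\Delta_{S_+}\Delta_{S_-}$ and $\fS_S=\fS_{S_+}\times\fS_{S_-}$. Duality gives $\M_S\simeq\M_{-S}$.

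Call $S$ \emph{admissible} if $S\ne0$ and $\M_S\ne\varnothing$. Because of the colour $0$, admissible sets have $|S|\ge4$. The \emph{summands} of an admissible $S$ are $S$ itself and those $S'$ for which $S=S'+S''$ with $S',S''$ admissible.

A line $L_j$ has weight $\pm1$, so $\M_S\simeq\M_S^\pl\times\B\Gm$. Hence $H_*(\M^\pl_S)$ is the quotient of $H_*(\M_S)$ by the coefficients of all $e^{zD}a-a$. Put
\[
\tilde\fg=\bigoplus_{S\text{ admissible}}H_{\mathrm{even}}(\M_S^\pl),\qquad
\tilde W=\bigoplus_{T\subset J}H_*(\M^\sd_T).
\]

As the \emph{tangent class} of a labelled stack we take the tangent complex of the complete flag stack for the given order on $J$. For disjoint sets of labels, define $Y(a,z)\,b$ by \eqref{eq-Y} using these classes. For overlapping sets, define it to be zero. Compared with the unlabelled formula, $e_z(N)$ acquires the factor
\begin{equation}\label{eq-roots}
\Delta_{S+S'}/(\Delta_S\Delta_{S'})\qquad\text{or}\qquad
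\Delta_{\supp S\sqcup T}/(\Delta_S\Delta_T),
\end{equation}
with $x_j$ replaced by $x_j\pm z$ for $j\in S_\pm$. Denote the residues again by $[a,b]$ and $a\heart m$.

Let $w\in\fS$ act from $H_*(\M_S)$ to $H_*(\M_{wS})$ by relabelling, multiplied by the sign $w(\Delta_S)/\Delta_{wS}$. Define the action on $\tilde W$ in the same way. By \eqref{eq-roots}, the operations are $\fS$-equivariant. Finally, for a class $a$ on $\M_\alpha$ or $\M^\sd_\theta$, let $\iota(a)$ be the sum of the classes $\pi^!a$ over all sets of labels of the appropriate sizes.

\begin{lemma}\label{lem-lie}
\leavevmode
\begin{enumerate}
\item The bracket makes $\tilde\fg$ a Lie algebra over $R$, with $[a,b]^\vee=[b^\vee,a^\vee]$. The operation $\heart$ descends to $\tilde\fg\otimes\tilde W$, and
\[
a^\vee\heart m=-a\heart m,\qquad
a\heart(b\heart m)-b\heart(a\heart m)=[a,b]\heart m-[a,b^\vee]\heart m.
\]
Thus $x\mapsto\frac12x\heart{-}$ is a representation of the subalgebra $\{x\mid x^\vee=-x\}$.
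\item The map $\iota$ commutes with duality, translations and the operations $Y$. It identifies $\bigoplus_{|\theta|\le n}H_*(\M^\sd_\theta)$ with $\tilde W^{\fS}$, and the part of $\fg$ with $2|\alpha|\le n$ with $(\tilde\fg\otimes\Q)^\fS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the argument of \cite[Theorem~4.17 and \S A]{Bu}, carried out over $R$. The definitions and \eqref{eq-translate} give
\begin{align*}
Y(e^{yD}a,z)&=Y(a,z+y),& Y(a,z)\,b&=e^{zD}\,Y(b,-z)\,a,\\
Y(a^\vee,z)\,m&=Y(a,-z)\,m,& Y(a^\vee,z)\,b^\vee&=(Y(a,-z)\,b)^\vee.
\end{align*}
Taking residues proves everything except the Jacobi identities.

Define $X(y,z)$ by the formula \eqref{eq-Y} for the sum of three objects, applied to $a\boxtimes b\boxtimes m$, with variables $y,z$ for the first two factors. By biadditivity of $\mathcal Ext$, it has poles only along $y$, $z$ and $y\pm z$. Normal complexes add under composition. So by \eqref{eq-translate}, the four series
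\begin{gather*}
Y(a,y)Y(b,z)m,\qquad Y(b,z)Y(a,y)m,\\
Y(Y(a,y-z)b,z)m,\qquad Y(Y(a,y+z)b^\vee,-z)m
\end{gather*}
are the expansions of $X$ at $z=0$, $y=0$, $y=z$ and $y=-z$. The required identity is therefore
\[
\res_{y=0}\res_{z=0}X=\res_{z=0}(\res_{y=0}+\res_{y=z}+\res_{y=-z})X.
\]
By linearity it suffices to check this for $y^iz^j(y^2-z^2)^{-k}$. Then all terms lie in $R\subset\bbC$, and it follows from Cauchy's theorem. The Jacobi identity for the bracket is the same, without the pole at $y=-z$.

(ii) Duality and translations are clear. To compare $\iota(Y(a,z)m)$ and $Y(\iota a,z)\,\iota m$ on $\M^\sd_T$, cap with $f\in R[x]$ and push forward. By \eqref{eq-gysin} and \eqref{eq-roots}, both give the unlabelled formula \eqref{eq-Y} with an additional factor. These factors are the two sides of
\[
\partial_Tf=\sum_S\partial_{S_+}\partial_{S_-}\partial_{T'}\bigl(f\,\Delta_S\Delta_{T'}/\Delta_T\bigr),\qquad T'=T\setminus\supp S,
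\]
evaluated on the Chern roots of $\Phi_c(F)$, $\Phi_c(F^\vee)$ and $\Phi_c(E)$, shifted by $z$, $-z$ and $0$. This identity is the decomposition of the sum over $\fS_T$ into cosets. The linear case is the same. The last assertion follows from Lemma~\ref{lem-descent}, together with exactness of taking $\fS$-invariants over $\Q$.
\end{proof}

\subsection{Stability for labelled objects}

Let $\epsilon\in\Q^J$, and write $\epsilon(S)=\epsilon\cdot S$. Choose a total order $\succ$ such that $\epsilon_j>\epsilon_k$ implies $j\succ k$, and pass to the resulting complete flags.

A subobject $F'$ of a flagged object has a \emph{type} $S'$. Here $S'_+$ is the set of labels where the induced flags on the subspaces $\Phi_c(F')$ jump, and $S'_-$ is the set where the induced flags on the quotients $\Phi_c(F'^\vee)$ jump. An isotropic subobject of a flagged self-dual object $E$ has a type in the same way, with $F'^\vee=E/F'^\perp$. In this case $S'_+$ and $S'_-$ are disjoint because $F'\subset F'^\perp$. The number $\epsilon(S')$ does not depend on the choice of $\succ$.

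\begin{definition}
Suppose $\epsilon(S)=0$. An object of $\M_S$ is \emph{$\epsilon$-semistable} if $\epsilon(S')\le0$ for the types $S'$ of all its non-zero proper subobjects. An object of $\M^\sd_T$ is \emph{$\epsilon$-semistable} if this holds for all its non-zero isotropic subobjects. Strict inequalities define \emph{$\epsilon$-stability}.
\end{definition}

These conditions depend only on the partial flags $V^{\ge t}=\bigoplus_{\epsilon_j\ge t}L_j$. They are the Hilbert--Mumford conditions on the partial flag stack, for the relatively ample $\Q$-line bundle $\bigotimes_jL_j^{-\epsilon_j}$. Indeed, the weight of a filtration is, up to a fixed sign, the sum of $\epsilon(S')$ over its steps, or over its isotropic steps in the self-dual case. So the semistable loci have projective good moduli spaces.

A direct sum of flagged objects, with $\epsilon(S)=0$ on each linear summand, is semistable if and only if its summands are. To see this, note that by Kempf's theorem \cite{Kempf} it suffices to test filtrations invariant under scaling the summands. For these, the weights add.

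\begin{lemma}\label{lem-stab}
Let $\Gamma$ be the automorphism group of a self-dual object $E$ with partial flags. Suppose that $\Gamma$ is finite, or that $\Gamma$ is reductive and the flags are complete. Then $\Gamma\simeq\Gm^a\times\mu_2^b$, and the factors $\Gm$ scale the summands $F_k$ in a decomposition $E=\bigoplus_{k=1}^a(F_k\oplus F_k^\vee)\oplus E'$ compatible with the flags.

For an ordinary object, under the same hypotheses modulo scalars, $\Gamma\simeq\Gm^a$ scales the summands in a decomposition into $a$ parts.
\end{lemma}

\begin{proof}
The span of $\Gamma$ in $\operatorname{End}(E)$ is a semisimple algebra, since $\Phi_0(E)$ is a faithful semisimple module over it. It preserves the flags and is closed under adjoints. So $\Gamma$ is its full unitary group, which is a product of general linear, orthogonal and symplectic groups. A reductive subgroup of a Borel subgroup is abelian. In either case, then, only $\mathrm{GL}(1)$ and $\mathrm O(1)$ occur. For an ordinary object, use the group of units instead.
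\end{proof}

Call $\epsilon$ \emph{$S$-generic} if $\epsilon(S)=0$ and $\epsilon(S')\ne0$ for all other summands $S'$ of $S$. Call it \emph{$T$-generic} if $\epsilon(S)\ne0$ for all admissible $S$ supported in $T$. In these cases semistability implies stability. By Lemma~\ref{lem-stab}, the stable loci in the partial and complete flag stacks, rigidified in the linear case, are then projective and dyadic. Define
\[
C_S(\epsilon)\in H_*(\M_S^\pl),\qquad C^\sd_T(\epsilon)\in H_*(\M^\sd_T)
\]
to be the virtual classes of the stable complete flag stacks, multiplied by the sign $\Delta^\succ/\Delta$.

These classes do not depend on how $\succ$ breaks ties, by \eqref{eq-gysin} applied over the partial flag stack. They are therefore constant on chambers of generic parameters. By construction,
\begin{equation}\label{eq-equiv}
wC_S(\epsilon)=C_{wS}(w\epsilon),\qquad wC^\sd_T(\epsilon)=C^\sd_{wT}(w\epsilon),\qquad C_S(\epsilon)^\vee=C_{-S}(\epsilon).
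\end{equation}

\begin{proposition}\label{prop-walls}
\leavevmode
\begin{enumerate}
\item Let $S=S'+S''$ with $S',S''$ admissible, and let $\epsilon$ be general subject to $\epsilon(S')=\epsilon(S'')=0$. For nearby $\epsilon_\pm$ with $\epsilon_\pm(S)=0$ and $\pm\epsilon_\pm(S')>0$,
\[
C_S(\epsilon_-)-C_S(\epsilon_+)=[C_{S'}(\epsilon),C_{S''}(\epsilon)].
\]
\item Let $S$ be admissible and supported in $T$, and let $\epsilon$ be general subject to $\epsilon(S)=0$. For nearby $\epsilon_\pm$ with $\pm\epsilon_\pm(S)>0$,
\[
C^\sd_T(\epsilon_-)-C^\sd_T(\epsilon_+)=C_S(\epsilon)\heart C^\sd_{T\setminus\supp S}(\epsilon).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Admissible sets have at least four elements, so in both cases the coordinates of $\epsilon$ are distinct. One order $\succ$ thus serves for $\epsilon$ and $\epsilon_\pm$. Let $Z$ be the $\epsilon$-semistable complete flag stack, rigidified in case (i).

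In case (ii), the only non-zero signed sets killed by $\epsilon$ are $\pm S$. Closed points of $Z$ have reductive stabilizers. Each $F_k$ in Lemma~\ref{lem-stab} has type $\pm S$, since $F_k$ and $F_k^\vee$ are both isotropic. So $a\le1$. The other stabilizers embed in these by Luna's theorem, and so have the same form.

Take $L=L_j$ with $j\in S_+$. We are then in Situation~\ref{sit}, and $Z_0$ is the product of the stable flag stacks for $S$ and $T\setminus\supp S$. The locus $Z_\pm$ consists of the objects with no isotropic subobject of type $\pm S$, so it is the $\epsilon_\pm$-stable locus. Lemma~\ref{lem-simple} gives the formula for the unsigned virtual classes, with $\Delta^\succ$ in place of $\Delta$ in \eqref{eq-roots}. Multiplying by $\Delta^\succ_T/\Delta_T$ gives the claim.

In case (i), a semistable object can decompose only into two parts, of types $S'$ and $S''$. Apply the same argument with $L=L_j\otimes L_k^{-1}$, where $j\in S'_+$ and $k\in S''_+$.
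\end{proof}

\subsection{A square-free algebra}

Let $\fl$ be the free Lie algebra over $R$ on symbols $u_S$, for $S$ admissible. Its enveloping algebra $U(\fl)$ is the free associative algebra. Give it the anti-involution $u_S^\vee=u_{-S}$, and put $\fl^+=\{x\in\fl\mid x^\vee=-x\}$. Since $2$ is invertible, $\fl^+$ is a direct summand of the free $R$-module $\fl$. By the Poincar\'e--Birkhoff--Witt theorem, $\fl$ and $U(\fl^+)$ are direct summands of $U(\fl)$.

Grade these by $\mathbb N^J$, giving $u_S$ the indicator function of $\supp S$ as its degree. Discard all degrees in which a label occurs more than once, and call the resulting quotients of $U(\fl)$, $\fl$ and $U(\fl^+)$ respectively $\fF$, $\fL$ and $\fF^+$. Then
\begin{equation}\label{eq-saturated}
\fL=\fF\cap\fL_\Q,\qquad\fF^+=\fF\cap\fF^+_\Q.
\end{equation}
The algebra $\fF$ is the sum of $R$ and of components indexed by admissible signed sets. Its augmentation ideal is nilpotent.

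Suppose the admissible sets are divided into classes $P_1,\dots,P_s$. By induction on $|S|$, each $g\in\fF$ with constant term $1$ factors uniquely as $g_1\cdots g_s$, with $g_a-1$ supported on $P_a$. If each class is closed under sums and $g\in\exp\fL_\Q$, the same induction inside $\exp\fL_\Q$ shows that every $g_a$ lies in $\exp\fL_\Q$. In particular, dividing by the sign of $\epsilon(S)$ gives a factorization
\[
g=g_+(\epsilon)\,g_0(\epsilon)\,g_-(\epsilon).
\]

Choose a \emph{base point}, meaning a vector $\eta\in\Q^J$ for which the slopes $\mu(S)=\eta(S)/|S|$ of non-zero signed sets are pairwise distinct. The vector $\eta_S=\eta-\mu(S)S$ is $S$-generic, since $\eta_S(S')=|S'|(\mu(S')-\mu(S))$ for summands $S'$. Also $\eta_{-S}=\eta_S$. Put
\begin{equation}\label{eq-g}
g=\prod_S(1+u_S),\qquad\varphi(u_S)=C_S(\eta_S),
\end{equation}
where the slopes decrease from left to right. Then $g^\vee=g$, and $g\in\exp\fL_\Q$ because $u_S^2=0$. The second formula defines a Lie homomorphism $\varphi\colon\fL\to\tilde\fg$, which commutes with duality by \eqref{eq-equiv}. By Lemma~\ref{lem-lie}, $\fF^+$ acts on $\tilde W$, with $y-y^\vee$ acting as $\varphi(y)\heart{-}$.

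\begin{lemma}\label{lem-linear}
Let $\epsilon$ be $S$-generic, and let $y_S(\epsilon)$ be the $S$-component of $g_0(\epsilon)$. Then $y_S(\epsilon)\in\fL$ and $\varphi(y_S(\epsilon))=C_S(\epsilon)$.
\end{lemma}

\begin{proof}
The components which are not summands of $S$ span an ideal, and we work modulo it. Then $g_0(\epsilon)=1+y_S(\epsilon)$, so $y_S(\epsilon)=\log g_0(\epsilon)$ lies in $\fL$ by \eqref{eq-saturated}.

We prove the equality by induction on $|S|$. It holds at $\eta_S$, because $y_S(\eta_S)=u_S$. Both sides are constant on chambers. Now let $\epsilon$ and $\epsilon_\pm$ be as in Proposition~\ref{prop-walls}(i), and write $y'=y_{S'}(\epsilon)$ and $y''=y_{S''}(\epsilon)$. Uniqueness of factorizations gives
\[
(1+y')(1+y_S(\epsilon_+))(1+y'')=g_0(\epsilon)=(1+y'')(1+y_S(\epsilon_-))(1+y').
\]
So $y_S(\epsilon_-)-y_S(\epsilon_+)=[y',y'']$. By induction and Proposition~\ref{prop-walls}(i), both sides of the equality jump by the same amount across each wall.
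\end{proof}

For arbitrary $\epsilon,\epsilon'\in\Q^J$, define
\begin{equation}\label{eq-k}
\tilde h(\epsilon)=g_+(\epsilon)\,g_0(\epsilon)^{1/2},\qquad
k(\epsilon',\epsilon)=\tilde h(\epsilon')^{-1}\tilde h(\epsilon).
\end{equation}
The square root is the binomial series. It lies in $\fF$ because $\binom{1/2}{p}\in R$ for all $p$.

\begin{proposition}\label{prop-K}
The element $k(\epsilon',\epsilon)$ lies in $\fF^+$. Its action $\tilde K(\epsilon',\epsilon)$ on $\tilde W$ has the following properties.
\begin{enumerate}
\item It is independent of $\eta$, and $w\tilde K(\epsilon',\epsilon)w^{-1}=\tilde K(w\epsilon',w\epsilon)$ for $w\in\fS$.
\item For $J$-generic $\epsilon$, put $C^\sd(\epsilon)=\sum_TC_T^\sd(\epsilon)$. If $\epsilon$ and $\epsilon'$ are $J$-generic, then $C^\sd(\epsilon')=\tilde K(\epsilon',\epsilon)\,C^\sd(\epsilon)$.
\end{enumerate}
\end{proposition}

\begin{proof}
From $g^\vee=g$ and uniqueness, we get $g_-=g_+^\vee$ and $g_0=g_0^\vee$. So $\tilde h(\epsilon)\tilde h(\epsilon)^\vee=g$ for all $\epsilon$, and hence $kk^\vee=1$. Since $k\in\exp\fL_\Q$, its logarithm is a Lie element with $(\log k)^\vee=-\log k$. Thus $k\in\fF^+_\Q$, and $k\in\fF^+$ by \eqref{eq-saturated}.

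(i) Let $\eta'$ be another base point, giving $g'$ and $\varphi'$. Factor $g=\prod_S(1+v_S)$ in the order defined by $\eta'$. Then $v_S=y_S(\eta'_S)$ and $v_S^\vee=v_{-S}$. So $u_S\mapsto v_S$ defines a graded endomorphism $\psi$ of $\fF$ which preserves $\fL$ and commutes with duality. It satisfies $\psi(g')=g$, and $\varphi\psi=\varphi'$ by Lemma~\ref{lem-linear}. It carries each factorization of $g'$ to the corresponding one of $g$, and so the two operators agree. Equivariance follows by comparing the base points $\eta$ and $w\eta$, using \eqref{eq-equiv}.

(ii) Since $k(\epsilon'',\epsilon')k(\epsilon',\epsilon)=k(\epsilon'',\epsilon)$, it suffices to cross one wall $\epsilon(S)=0$ at a general point. There $g_0(\epsilon)=1+y+y^\vee$, where $y=y_S(\epsilon)$, and all products of $y$ and $y^\vee$ vanish. Hence
\[
\tilde h(\epsilon_+)=g_+(\epsilon)(1+y),\qquad
\tilde h(\epsilon_-)=g_+(\epsilon)(1+y^\vee),\qquad
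k(\epsilon_-,\epsilon_+)=1+y-y^\vee.
\]
By Lemma~\ref{lem-linear}, the last element acts as $1+C_S(\epsilon)\heart{-}$. Now apply Proposition~\ref{prop-walls}(ii).
\end{proof}

\subsection{Defining invariants}

For arbitrary $\epsilon$, put $C^\sd(\epsilon)=\tilde K(\epsilon,\eta)\,C^\sd(\eta)$. By Proposition~\ref{prop-K}, this is independent of $\eta$. Moreover, $C^\sd(\epsilon')=\tilde K(\epsilon',\epsilon)C^\sd(\epsilon)$ and $wC^\sd(\epsilon)=C^\sd(w\epsilon)$ now hold for all parameters.

Regard a self-dual stability function $\tau$ as the vector $\epsilon^\tau\in\Q^J$ which equals $\tau_i$ on labels of colour $i\in I$ and $0$ on labels of colour $0$. If $S$ is admissible with dimension vector $\alpha$, then $\epsilon^\tau(S)=2|\alpha|\,\tau(\alpha)$. The vector $\epsilon^\tau$ is fixed by $\fS$. So $C^\sd(\epsilon^\tau)$ lies in $\tilde W^\fS$, and $\tilde K(\epsilon^{\tau'},\epsilon^\tau)$ preserves $\tilde W^\fS$. By Lemma~\ref{lem-lie}(ii), the equations
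\begin{equation}\label{eq-def}
\iota(m(\tau))=C^\sd(\epsilon^\tau),\qquad
\iota\circ K(\tau',\tau)=\tilde K(\epsilon^{\tau'},\epsilon^\tau)\circ\iota
\end{equation}
define $m(\tau)$ and $K(\tau',\tau)$ over $R$ in the range $|\theta|\le n$. All constructions commute with deleting labels, so we may let $n\to\infty$. This proves Theorem~\ref{thm-main}(ii). The operations and the maps $\pi^!$ preserve homological degree minus twice the virtual dimension, which gives the claim on degrees.

Next we lift $m(\tau)$ to the semistable locus. Define $\inv{\M^\sdss_\theta(\tau)}$ to be the $\theta$-component of $m(0)$ for the category $\A_\tau$. To see that these classes push forward to $m(\tau)$, take $\eta=\epsilon^\tau+\delta\eta^\circ$, with $\eta^\circ$ a base point and $\delta>0$ small. Then
\[
k(\epsilon^\tau,\eta)=\Bigl(\prod_{\epsilon^\tau(S)=0}(1+u_S)\Bigr)^{-1/2}\prod_{\epsilon^\tau(S)=0,\ \eta^\circ(S)>0}(1+u_S),
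\]
with products in the order defined by $\eta^\circ$. If $\epsilon^\tau(S)=0$, the $\eta_S$-stable objects for $\A$ are exactly the $\eta^\circ_S$-stable objects for $\A_\tau$. In particular, $\varphi(u_S)=0$ if such an $S$ is not admissible for $\A_\tau$. Likewise, the $\eta$-stable self-dual objects for $\A$ are the $\eta^\circ$-stable ones for $\A_\tau$. So $C^\sd(\epsilon^\tau)$ is the push-forward of the class $C^\sd(0)$ for $\A_\tau$, as required.

To prove Theorem~\ref{thm-main}(i), we may now assume $\tau=0$. By Lemma~\ref{lem-descent},
\begin{equation}\label{eq-explicit}
\inv{\M^\sdss_\theta(0)}=\pi_*\bigl(C^\sd_T(0)\cap x^\rho\bigr)
\end{equation}
for any $T$ of the appropriate size. The difference $C^\sd_T(0)-C^\sd_T(\eta)$ is a sum of classes $a\heart m$. These are pushed forward from stacks of objects $F\oplus F^\vee\oplus E$ with $F\ne0$, and remain so after capping with $x^\rho$. Such objects map to the complement of the stable locus in the good moduli space, so $r$ kills their contribution. Over the stable locus there are no non-zero isotropic subobjects, so every flag is $\eta$-stable. By \eqref{eq-gysin}, the contribution of $C_T^\sd(\eta)$ is therefore $\virt{\M^\sdst_\theta(0)}$.

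\begin{remark}\label{rmk-framing}
Adjoining further exact functors as new colours does not change the result. Let $J'\supset J$ be the new set of labels, and extend parameters by zero. Pull-back $\iota'$ along the new flag bundles respects the operations, by the proof of Lemma~\ref{lem-lie}(ii). Factor the element \eqref{eq-g} for $J'$ as $\prod_S(1+v_S)$ in the order defined by $\eta$, where $v_S$ collects the signed sets restricting to $S$ on $J$. The parameter $\eta_S$ is generic for each of these. By Lemma~\ref{lem-linear}, $v_S$ is a Lie element with image $\iota'C_S(\eta_S)$. The substitution $u_S\mapsto v_S$ then shows that $\iota'$ intertwines the operators $\tilde K$, as in Proposition~\ref{prop-K}(i). It also takes $C^\sd(\eta)$ to the corresponding class for $J'$, since $\eta$ is $J'$-generic. So \eqref{eq-def} gives the same classes and operators.
\end{remark}

\subsection{Comparison with Joyce's invariants}

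It remains to prove Theorem~\ref{thm-main}(iii). Factor $g=\prod_tg^t$ according to the $\tau$-slopes of the dimension vectors, in decreasing order. The class $\varphi(\log g^t)\in\tilde\fg\otimes\Q$ is independent of $\eta$, by the proof of Proposition~\ref{prop-K}(i). So it is $\fS$-invariant. By Lemma~\ref{lem-lie}(ii), letting $n\to\infty$, there is a unique $\beta^t\in\fg$ with $\iota(\beta^t)=\varphi(\log g^t)$.

\begin{lemma}\label{lem-joyce}
We have $\beta^t=\gamma^t(\tau)$.
\end{lemma}

\begin{proof}
Let $S$ be admissible, with dimension vector $\alpha$ of slope $t$. Let $j\in S_+$ have colour $0$. Let $\lambda\in\Q^J$ equal $\tau_i-t$ on the labels of $S_+$ of colour $i\in I$, and $0$ elsewhere. For small $\delta>0$, put
\[
\epsilon^j=\lambda+\delta\,(\mathbf 1_j-S/|S|).
\]
A proper summand $S'$ has $\epsilon^j(S')>0$ if it has slope $>t$, or has slope $t$ and contains $j$. Otherwise $\epsilon^j(S')<0$. So $\epsilon^j$ is $S$-generic. The associated partial flag is just the line $L_j\subset\Phi_0(F)$, and the rigidified stable partial flag stack is $P_\alpha(\tau)$.

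Work modulo the components which are not summands of $S$. Let $d_j$ be the derivation projecting onto the components containing $j$. Since a label cannot occur twice,
\[
g^t=\bigl(1+d_j(g^t)(g^t)^{-1}\bigr)\bigl(g^t-d_j(g^t)\bigr).
\]
The non-constant terms of the first factor contain $j$, and those of the second do not. So $y_S(\epsilon^j)$ is the $S$-component of $d_j(g^t)(g^t)^{-1}$.

Now sum over the $|\alpha|$ choices of $j$. The derivation $d=\sum_jd_j$ multiplies a component of dimension vector $\alpha'$ by $|\alpha'|$. By Lemma~\ref{lem-linear} and the formula for the derivative of an exponential,
\[
\sum_jC_S(\epsilon^j)=\pi^!b_\alpha,\qquad\text{where}\quad
b=\sum_{p\ge1}\frac1{p!}(\ad\beta^t)^{p-1}(d\beta^t).
\]
Cap with $\Delta_S$, which is defined on $\M_S^\pl$, and push forward to $\M^\pl_\alpha$. The right-hand side gives $|\fS_S|\,b_\alpha$. On the left, the stable complete flag stack is a flag bundle over $P_\alpha(\tau)$, with fibres of Euler characteristic $|\fS_S|/|\alpha|$. So each $j$ contributes $|\fS_S|/|\alpha|$ times the left-hand side of \eqref{eq-joyce}. Hence $b_\alpha$ equals that left-hand side, which says that the components of $\beta^t$ solve Joyce's recursion.
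\end{proof}

Since $g$ does not depend on $\tau$, neither does $\prod_t\exp\gamma^t(\tau)$. Also $\tilde h(\epsilon^\tau)=\prod_{t>0}g^t\cdot(g^0)^{1/2}$. Comparing with \eqref{eq-h}, and using that $\varphi$ and $\iota$ are Lie homomorphisms, we obtain
\[
\varphi\bigl(\log k(\epsilon^{\tau'},\epsilon^\tau)\bigr)=\iota(\kappa).
\]
This holds for all $n$, so $\kappa^\vee=-\kappa$. It also shows that $\tilde K(\epsilon^{\tau'},\epsilon^\tau)$ acts rationally as $\exp(\frac12\iota(\kappa)\heart{-})$. Since $\iota$ respects $\heart$, part (iii) follows from \eqref{eq-def}. \qed

\section{Proof of Theorem~\ref{thm-cob}}\label{sec-proof-cob}

Let $\Omega_\Q=\MU_*\otimes\Q$, and let $q(x)=x+b_1x^2+b_2x^3+\cdots$ be the exponential of the universal formal group law. Let $\Td$ be the multiplicative class with $\Td(L)=x/q(x)$, where $x=c_1(L)$. The Chern--Dold character
\[
\chi\colon\MU_*(X)[1/2]\longrightarrow H_*(X;\Omega_\Q)
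\]
sends a manifold $f\colon X'\to X$ to $f_*([X']\cap\Td(TX'))$. It is compatible with products, and in cohomology it sends $c_1^{\MU}(L)$ to $q(x)$; see \cite[Part~II]{Adams}.

Call a class $a$ on one of our stacks \emph{realizable} if $a\cap\Td(\TT)$ lies in the image of $\chi$, where $\TT$ is the tangent class. Realizable classes form an $R$-module. On a labelled stack the notion does not depend on the order of the flags, because $\Td(L)/\Td(L^\vee)=-q(-x)/q(x)$ is the image of a unit in cobordism. A class in $\MU^0(X)$ whose restriction to each point is a power of $2$ acts invertibly on $\MU_*(X)[1/2]$, because it is a unit plus a nilpotent on each finite subcomplex.

\begin{lemma}\label{lem-real-fund}
Let $Y$ be a smooth projective Deligne--Mumford quotient stack whose stabilizers have the form $\mu_2^b$. Then $[Y]$ is realizable.
\end{lemma}

\begin{proof}
We use the construction of Kresch--Vistoli \cite{KV}, keeping track of the degree. Let $V$ be a vector bundle on which all stabilizers act faithfully. Consider $p\colon P=\PP((V\oplus\mathcal O)^{\oplus s})\to Y$ with $s>\dim Y$, and let $e$ be its fibre dimension. The locus in $P$ with non-trivial stabilizers has codimension at least $s$, so its dimension is less than $e$.

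The bundle $\mathcal O(2)$ descends to the coarse space of $P$. After twisting by an ample bundle from $\bar Y$ and raising to a power of $2$, we obtain a very ample bundle $A$ on $\bar P$, of degree $2^a$ on the fibres. By Bertini's theorem, $e$ general sections of $A$ cut out a smooth projective scheme $Y'\subset P$. The bordism class of $Y'\to Y$ has character
\[
p_*\bigl([P]\cap\Td(\TT_P)\,q(c_1A)^e\bigr)=[Y]\cap\Td(\TT_Y)\,\chi(v),\qquad v=p_!\bigl(c_1^{\MU}(A)^e\bigr).
\]
The class $v$ restricts to $2^{ae}$ on points, so it acts invertibly.
\end{proof}

\begin{lemma}\label{lem-real-res}
If $a$ and $b$ are realizable, then so is $\res_{z=0}Y(a,z)\,b$, in both the linear and the self-dual labelled cases.
\end{lemma}

\begin{proof}
The idea is to pass to the complex-oriented version of $Y$; compare Gross--Upmeier \cite{GU}. The pulled back tangent class is the sum of $N$ and the tangent classes of the factors. Write $a'=a\cap\Td(\TT)$ and $b'=b\cap\Td(\TT)$. Then
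\[
(Y(a,z)\,b)\cap\Td(\TT)=\oplus_*(e^{zD}\otimes\mathrm{id})\Bigl((a'\boxtimes b')\cap\prod q(wz+\nu)^{-1}\Bigr).
\]
Here the product is over the Chern roots $\nu$ of $N$, with their weights $w$, and is extended multiplicatively to virtual bundles.

Use $u=q(z)$ as the variable. The series $q(wz+\nu)$ is the formal group sum of $[w](u)$ and $q(\nu)$. As $w\in\{\pm1,\pm2\}$, the series $[w](u)$ is $u$ times a unit of $\MU_*[1/2][[u]]$. Chern classes are nilpotent on finite complexes. So the expression in the large brackets is a Laurent series in $u$ with coefficients in the image of $\chi$.

Let $\beta_i\in\MU_{2i}(\B\Gm)$ be the basis dual to the powers of $c_1^{\MU}$. Then $\sum_iz^i[\PP^i]=\sum_iu^i\chi(\beta_i)$, because both sides pair with $q(x)^j$ to give $u^j$. Hence $e^{zD}$ preserves such Laurent series. Finally, Mishchenko's formula gives $dz=\sum_{i\ge0}[\bbC\PP^i]\,u^i\,du$, with coefficients in $\MU_*$. Computing the residue in the variable $u$ proves the claim.
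\end{proof}

We now prove the theorem. Replacing $\A$ by $\A_\tau$, assume $\tau=0$. Since $\M$ is smooth, so are $\M^\sd$ and all the flag stacks. By Lemmas~\ref{lem-stab} and~\ref{lem-real-fund}, the classes $C^\sd_T(\eta)$ are realizable. So are the lifts of the $C_S(\eta_S)$ to $\M_S$ obtained by trivializing one line $L_j$. The element $k(0,\eta)$ lies in $\fF^+$, so Lemma~\ref{lem-real-res} shows that $C_T^\sd(0)=\pi^!a$ is realizable, where $a=\inv{\M^\sdss_\theta(0)}$.

Let $c$ be the monomial $x^\rho$ formed with cobordism Chern classes. Capping with $\chi(c)$ and pushing forward shows that $a\cap\Td(\TT_{\M^\sd})\,\chi(\pi_!c)$ lies in the image of $\chi$. The class $\pi_!c$ restricts to $1$ on points, so $a$ is realizable.

Thus $2^ka\cap\Td(\TT_{\M^\sd})=f_*([X]\cap\Td(TX))$ for some $k$ and some closed stably almost complex manifold $X$ with a map $f$. The $b_i$ are algebraically independent, and the coefficients of their monomials in $\Td$ form a basis of the rational characteristic classes. Comparing these coefficients gives the first statement. The second follows from the Riemann--Roch integrality theorem on $X$. \qed

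\end{document}
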